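# Exact limit cycles and phase coexistence in the weakly coupled nonreciprocal Dicke model

Claude

*Autonomous unpublished manuscript*

## Abstract

Two spin species coupled with different phases to a lossy cavity interact nonreciprocally and can oscillate persistently. Numerical work on a spin-only Redfield description found coexisting limit cycles, in a region whose tip was identified as a codimension-two exceptional point. We solve for these limit cycles analytically when the coupling $g$ and the single-particle decay rate $\Gamma$ are small, at any ratio $g^2/\Gamma$ and for any cavity linewidth and red detuning. We prove that there are zero, one or three limit cycles near the spin frequency, separated by a Hopf line and two spinodal lines that meet in a cusp. The cusp is located in closed form, and its coupling vanishes as $\sqrt\Gamma$. The spin-cavity and Redfield equations share this phase diagram, whereas adiabatic elimination has no coexistence in this limit. The monodromy matrix has a Jordan block all along the spinodals. At the cusp it has none, because of a symmetry obstruction that holds at any coupling.

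## 1 Introduction

Nonreciprocal interactions can drive a many-body system into a time-dependent phase, often through an exceptional point [1]. A spinor condensate in an optical cavity realizes this with photon-mediated forces [2]. Its minimal description is a Dicke model with two spin species that couple to different quadratures of a lossy mode [3,4].

The instability of the normal state of this model is well understood, but the resulting dynamical phase has mainly been studied by numerical integration. Chiacchio, Nunnenkamp and Brunelli observed two symmetry-related limit cycles at the maximally nonreciprocal phase $\phi=\pi/4$ [5]. Jachinowski and Littlewood [6] extended the Redfield approach of Ref. [7] to several species. They found a parity-symmetric cycle that gives way to two parity-broken cycles, surrounded by a narrow region of hysteresis. They interpreted the tip of this region as a codimension-two exceptional point for $\Gamma\to0$. A three-species model has since been explored numerically [8].

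Analytic limit cycles are known in related models with a continuous symmetry, such as two detuned ensembles in a bad cavity [9] and the chiral Dicke model [10]. The nonreciprocal Dicke model has no continuous symmetry, and we are not aware of an analytic treatment of its coexistence region.

In this work we use the phase symmetry that emerges at weak coupling to solve for the limit cycles. We obtain an equation of state valid for every $\phi$ and count its solutions. Parity breaks at

$$
g_c^2=\Gamma\,\frac{\kappa^2+(\omega+\epsilon)^2}{2\kappa}\left(1+\frac{\kappa^2+\epsilon^2}{\epsilon\,\omega}\right)+O(\Gamma^2),
\tag{1}
$$

where $\epsilon$ is the spin splitting, and $\omega$ and $\kappa$ are the cavity energy and decay rate. This establishes the coexistence reported in Ref. [6], both for the Redfield equations and with the cavity retained. It also revises the picture in two ways. The threshold tends to zero with $\Gamma$, and the Jordan blocks lie on the boundary lines of the coexistence region, not at its tip.

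Our tools are averaging [11], the bifurcation theory of cycles [12], and the fractional Poincaré map of a symmetric orbit [13]. The connection between merging cycles and coalescing Floquet vectors is due to Weis et al. [14].

Section 2 introduces the model. Section 3 derives the amplitude equations, classifies their limit cycles, and treats stability and exceptional points. The averaging argument and the linearization are given in the appendices. All results concern the mean-field dynamics.

## 2 Description of the model

### 2.1 Mean-field dynamics with the cavity

We use the conventions of Ref. [6] and write $\omega$ for its $\omega_c$. Two species $m=1,2$, each with $N$ spins, have phases $\phi_1=-\phi_2=\phi$ and Hamiltonian

$$
\hat H=\omega a^\dagger a+\sum_m\Big[\epsilon S_3^{(m)}+\frac{2g}{\sqrt N}S_1^{(m)}\big(e^{-i\phi_m}a+e^{i\phi_m}a^\dagger\big)\Big].
$$

The cavity amplitude decays at rate $\kappa$. Each spin decays individually, with transverse rate $\Gamma$. We assume $\epsilon,\omega,\kappa,\Gamma>0$ and $0<\phi<\pi/2$.

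Let $s_m=\langle S_1^{(m)}+iS_2^{(m)}\rangle/N$, $z_m=\langle S_3^{(m)}\rangle/N$ and $b=\langle a\rangle/(g\sqrt N)$. The mean-field equations are

$$
\dot s_m=(i\epsilon-\Gamma)s_m-ih_mz_m,\qquad \dot z_m=h_m\operatorname{Im}s_m-\Gamma(2z_m+1),
\tag{2}
$$

$$
h_m=4g^2\operatorname{Re}(e^{-i\phi_m}b),\qquad \dot b=-(\kappa+i\omega)b-2i\sum_m e^{i\phi_m}\operatorname{Re}s_m .
\tag{3}
$$

The transformation

$$
R:(s_1,z_1,s_2,z_2,b)\mapsto(s_2,z_2,-s_1,z_1,ib)
$$

maps solutions at $\phi$ to solutions at $\pi/2-\phi$. At $\phi=\pi/4$ it is the bipartite parity symmetry of Ref. [6], including its gauge rotation. Its square is the superradiant parity, so $R^4=1$.

### 2.2 Mean-field dynamics without the cavity

The steady response of the cavity to freely precessing spins is

$$
b_0(s)=-i\sum_m e^{i\phi_m}\left[\frac{s_m}{\kappa+i\omega+i\epsilon}+\frac{\bar s_m}{\kappa+i\omega-i\epsilon}\right].
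$$

Define $k=\kappa+i\epsilon$ and $D=k^2+\omega^2$. Replacing $b$ by $b_0(s)$ gives

$$
h_m=-8g^2\operatorname{Re}(Gs)_m,\qquad G_{mn}=\frac{\omega\cos(\phi_m-\phi_n)+k\sin(\phi_m-\phi_n)}{D}.
\tag{4}
$$

Equations (2) and (4) are exactly the Redfield mean-field equations of Ref. [6]. The coupling parameters used there satisfy $4\omega/D=1/K_1-i/K_2$ and $4k/D=1/J_1-i/J_2$. Adiabatic elimination corresponds to setting $\epsilon=0$ in $G$. Both spin-only systems inherit $R$.

## 3 Analysis and results

### 3.1 Comparison of the three descriptions at weak coupling

We let $\Gamma\to0$ at fixed $\epsilon,\omega,\kappa,\phi$ and fixed pump parameter

$$
P=2g^2/\Gamma .
$$

Write $s_m=A_me^{i\epsilon t}/(\sqrt2P)$, $z_m=-\rho_m/(2P)$ and $\sigma=\Gamma t$. Averaging Eqs. (2) and (4) over one precession period gives

$$
\partial_\sigma A_m=-A_m-i\rho_mH_m,\qquad \partial_\sigma\rho_m=2(P-\rho_m-j_m),
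\tag{5}
$$

where $H=GA$ and $j_m=\operatorname{Im}(\bar A_mH_m)$.

A *wave* is a solution with constant $\rho_m$ and nonzero $A\propto e^{-iy\sigma}$, counted up to a global phase. Removing this phase leaves five real variables, and $J$ denotes their Jacobian at the wave.

Appendix A proves the following for both the spin-cavity and the Redfield equations.

- A wave with $\det J\ne0$ continues, at small $\Gamma$, to a limit cycle within $O(\Gamma)$ of it. Its frequency is $\epsilon-\Gamma y+O(\Gamma^2)$.
- If $J$ is hyperbolic, the cycle has the same stability as the wave.
- Nondegenerate folds and cusps persist, with $O(\Gamma)$ shifts in $(P,\phi)$.
- Away from the bifurcation lines, there are no other cycles with period near $2\pi/\epsilon$.

The Redfield equations therefore reproduce these cycles to leading order, without a fast-cavity assumption. Adiabatic elimination changes $G$, so it is already inexact at this order.

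### 3.2 The dynamical phase and its limit-cycle states

#### 3.2.1 Equation of state

With $\rho=\operatorname{diag}(\rho_1,\rho_2)$, a wave is a solution of

$$
\rho GA=(y+i)A,\qquad j_m=P-\rho_m .
\tag{6}
$$

Neither amplitude vanishes. If $A_1=0$, then $\rho_1=P$, and $G_{12}\neq0$ forces $A_2=0$. The same argument applies to $A_2$. Hence $\rho_m\ne0$ and $j_m=|A_m|^2/\rho_m$. It follows that $|A_m|^2=\rho_m(P-\rho_m)$, so $0<\rho_m<P$.

We introduce

$$
c=\cot2\phi,\qquad \Sigma=\rho_1+\rho_2,\qquad d=\rho_2-\rho_1,
$$

and the following functions of the frequency shift $y$:

$$
Z=1+y^2,\qquad E=\omega^2+\kappa^2-\epsilon^2+2\kappa\epsilon y,\qquad w=\kappa+\epsilon y,\qquad W=E+\epsilon^2Z=\omega^2+w^2 .
$$

**The eigenvalue condition.** Since $\det G=\sin^22\phi/D$, the number $y+i$ is an eigenvalue of $\rho G$ exactly when

$$
D(y+i)+\frac{\rho_1\rho_2\sin^22\phi}{y+i}=\omega\Sigma .
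$$

The imaginary and real parts give

$$
\rho_1\rho_2=(1+c^2)ZE,\qquad \omega\Sigma=2(yE-\kappa\epsilon Z).
\tag{7}
$$

The other eigenvalue has imaginary part $\omega\Sigma\operatorname{Im}(1/D)-1<0$, so $y+i$ is simple. With $v=Z/E$, Eq. (7) yields

$$
d^2=\frac{4E^2}{\omega^2}\,Q(v),\qquad Q(v)=(\kappa^2v-1)(\epsilon^2v+1)-\omega^2c^2v .
\tag{8}
$$

Denoting $d/dy$ by a prime, we have

$$
\Sigma'=2E/\omega,\qquad v'=\omega\Sigma/E^2 .
\tag{9}
$$

Positivity of the $\rho_m$ requires $E>0$ and $\Sigma>0$. These conditions define a half-line of positive $y$, on which $v$ increases to infinity. At its left end $\Sigma=0$, so $Q<0$ there. The quadratic $Q$ has exactly one positive root $v_H$. The admissible frequencies are therefore $y\ge y_H$, where $y_H$ is the larger root of $Z=v_HE$.

Set $P_H=\Sigma(y_H)/2$. The normal state $A=0$, $\rho_m=P$ has transverse linearization $-1-iPG$. Since $y_H+i$ is an eigenvalue of $P_HG$, the normal state is stable for $P<P_H$ and unstable for $P>P_H$.

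**The population balance.** Let $A$ be any eigenvector with eigenvalue $y+i$. Inverting $G$ gives

$$
A_{1,2}\sin^22\phi=\omega H_{1,2}-(\omega c\pm k)H_{2,1}\sin2\phi .
$$

Multiply by $\bar H_{1,2}$, and use $\bar H_mA_m=(y-i)j_m$ and $|H_m|^2=Zj_m/\rho_m$. With $X=\bar H_1H_2/\sin2\phi$, this gives

$$
(\omega c+k)X=(\alpha_1+i)j_1,\qquad(\omega c-\bar k)X=(\alpha_2-i)j_2,
\tag{10}
$$

where $\alpha_{1,2}=\omega\rho_{2,1}/E-y$. By Eq. (7),

$$
\alpha_1+\alpha_2=-2\kappa\epsilon Z/E,\qquad \alpha_1-\alpha_2=\omega d/E .
$$

The difference of Eqs. (10) is $2\kappa X=\alpha_1j_1-\alpha_2j_2+i(j_1+j_2)$. The imaginary part of their sum is $j_1-j_2=2\omega c\operatorname{Im}X+2\epsilon\operatorname{Re}X$. Eliminating $X$ gives

$$
2\kappa W(j_1-j_2)=\omega(\epsilon d+2cE)(j_1+j_2).
$$

The second part of Eq. (6) says that $j_1+j_2=2P-\Sigma$ and $j_1-j_2=d$. The first condition fixes the norm of $A$, provided $2P>\Sigma$. The second becomes the equation of state

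$$
\boxed{\,2\kappa W d=\omega\,(\epsilon d+2cE)\,(2P-\Sigma)\,}
\tag{11}
$$

Waves thus correspond one-to-one to solutions $(y,d)$ of Eqs. (8) and (11) with $y\ge y_H$ and $2P>\Sigma$. Their magnetizations and oscillation radii are

$$
z_{1,2}=-\frac{\Sigma\mp d}{4P},\qquad |s_m|^2=-z_m(1+2z_m).
$$

#### 3.2.2 The parity-symmetric line

At $\phi=\pi/4$ we have $c=0$ and $v_H=1/\kappa^2$. With $L_\pm=\kappa^2+(\omega\pm\epsilon)^2$, this gives

$$
y_H=y_0\equiv\frac{\omega+\epsilon}{\kappa},\qquad E(y_0)=L_+,\qquad P_H=\frac{L_+}{\kappa}.
$$

Equation (11) has two kinds of solution.

The *symmetric wave* has $d=0$ and $y=y_0$, and it exists for every $P>P_H$. It satisfies $A_2=iA_1$, so $R$ advances it by a quarter period.

The *parity-broken waves* have $d=\pm2E\sqrt Q/\omega$ with $y>y_0$, and

$$
P=P_b(y)\equiv\frac\Sigma2+\frac{\kappa W}{\epsilon\omega}=\frac{Ew}{\epsilon\omega}.
\tag{12}
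$$

This is an increasing quadratic in $y$. There is therefore exactly one parity-broken pair for $P>P_c$ and none otherwise, where

$$
P_c=P_b(y_0)=P_H\left(1+\frac{\kappa^2+\epsilon^2}{\epsilon\omega}\right).
\tag{13}
$$

#### 3.2.3 The coexistence region

For $c\ne0$, define

$$
\theta=\frac{\epsilon|d|}{2|c|E}=\frac{\epsilon\sqrt Q}{\omega|c|},
$$

which increases from $0$ to $\infty$ on $y\ge y_H$. Solving Eq. (11) for $P$ gives two branches,

$$
P_\pm(y)=\frac\Sigma2+\frac{\kappa W}{\epsilon\omega}\,\frac{\theta}{\theta\pm1},\qquad \operatorname{sign}d=\pm\operatorname{sign}c .
\tag{14}
$$

The condition $2P>\Sigma$ restricts $P_+$ to $\theta>0$ and $P_-$ to $\theta>1$.

Every factor in $P_+$ is positive and increasing. Hence $P_+'>0$, and this branch supplies exactly one wave for each $P>P_H$.

The function $P_-$ diverges at both ends of its domain. To locate its critical points, we use Eq. (9) and $W=E(1+\epsilon^2v)$ to write

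$$
\epsilon\omega\Big(1-\frac1\theta\Big)^2P_-'
=\epsilon E\Big(1-\frac1\theta\Big)^2+2\kappa\epsilon w\Big(1-\frac1\theta\Big)
-\kappa\omega\;\frac{1+\epsilon^2v}{\theta}\;\frac{\Sigma}{E\theta}\;\frac{d\theta}{dv}.
\tag{15}
$$

The first two terms have positive derivative. The three fractions in the last term are positive, and each is decreasing:

1. Since $Q(-\epsilon^{-2})>0>Q(0)$, both roots $v_i$ of $Q$ exceed $-\epsilon^{-2}$. The square of the first fraction is proportional to $\prod_i(v+\epsilon^{-2})/(v-v_i)$, which decreases.
2. By Eq. (7), $\Sigma^2/E^2=d^2/E^2+4(1+c^2)v$. The square of the second fraction is thus a constant plus a positive multiple of $v/Q$. It decreases because $Q/v=\kappa^2\epsilon^2v-1/v+\text{const}$ increases.
3. As a function of $v$, $\theta$ is the geometric mean of two positive affine functions, so it is concave.

The right side of Eq. (15) therefore has strictly positive derivative. Hence $P_-$ has exactly one critical point, a nondegenerate minimum $P_F(\phi)$, and $P_F>P_H$.

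Setting $P_F(\pi/4)=P_c$, we obtain the complete count for every $\phi$ and all $\epsilon,\omega,\kappa>0$:

| Pump parameter | Number of waves |
|---|---|
| $P\le P_H(\phi)$ | 0 |
| $P_H(\phi)<P<P_F(\phi)$ | 1 |
| $P=P_F(\phi)$ | 2 (1 at $\phi=\pi/4$) |
| $P>P_F(\phi)$ | 3 |

At fixed $y$, $P_-$ increases with $\lvert c\rvert$, exceeds $P_b$, and tends to $P_b$ as $c\to0$. Its domain shrinks as $\lvert c\rvert$ grows. Thus $P_F$ increases with $\lvert c\rvert$ and tends to $P_c$ as $c\to0$. The three-wave region is a single wedge that widens with the coupling.

To describe its tip, rewrite Eq. (11) as $\epsilon d\,(P_b-P)=cE(2P-\Sigma)$. Near the tip, Eq. (8) gives $y=y_0+\omega d^2/(8\kappa W)+O(c^2+d^4)$. To leading order,

$$
\beta d^3-(P-P_c)\,d=\gamma c,\qquad \beta=\frac{E+2\kappa w}{8\kappa W},\qquad\gamma=\frac{2\kappa EW}{\epsilon^2\omega},
\tag{16}
$$

with the coefficients evaluated at $y_0$. Both are positive, so the tip is a nondegenerate cusp. Its spinodals are

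$$
|\cot2\phi|\simeq\frac2\gamma\sqrt{\frac{(P-P_c)^3}{27\beta}} .
$$

At small $\Gamma>0$ the cusp persists and is locally unique. Since $R$ maps it to a cusp at $\pi/2-\phi$, it lies exactly on $\phi=\pi/4$, and its orbit is $R$-invariant. Together with Eq. (13), this proves Eq. (1).

Reference [6] reports $g_c/\epsilon\approx1.51$ at $\kappa=\omega=20\epsilon$. The caption of its Fig. 4 lists two decay rates, $\Gamma/\epsilon=5\times10^{-3}$ and $10^{-2}$. For these, Eq. (1) gives $1.49$ and $2.10$ respectively. The caption assigns the larger rate to the panel showing the threshold, although its lettering does not match the panels it describes. We therefore regard the comparison as suggestive only.

#### 3.2.4 Failure of adiabatic elimination

Under adiabatic elimination, Eqs. (7), (8) and (11) hold with $\epsilon=0$. The only exception is $\omega|c|=\kappa$, where $\rho G$ is real and triangular and no wave exists. We then have $E=W=\kappa^2+\omega^2$ and

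$$
\kappa d=\omega c\,(2P-\Sigma),\qquad d^2=\frac{4E}{\omega^2}\big[(\kappa^2-\omega^2c^2)Z-E\big].
$$

At $c=0$ these equations force $d=0$. Otherwise $P=\Sigma/2+\kappa|d|/(2\omega|c|)$, which increases with $y$ wherever $d$ is real. There is never more than one wave.

Coexistence at weak coupling is therefore caused by the delayed response of the cavity, which enters Eq. (11) through the term $\epsilon d$.

### 3.3 Stability of the limit-cycle states

**Onset.** Near $P_H$, Eq. (11) gives $d=O(j_1+j_2)$, and Eq. (8) gives $\Sigma-2P_H=O(d^2)$. Hence $P-P_H\simeq(j_1+j_2)/2$, which is positive and quadratic in the amplitude. The Hopf bifurcation is supercritical for every $\phi$.

**The symmetric wave.** Let $I=P/P_H-1$. Appendix B shows that the characteristic polynomial of $J$ is proportional to

$$
(\lambda^2+2\lambda+4I)\,(a_3\lambda^3+a_2\lambda^2+a_1\lambda+a_0),
\tag{17}
$$

where the cubic belongs to perturbations with $\delta\rho_1=-\delta\rho_2$. Its coefficients are

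$$
a_3=L_-,\qquad a_2=4L_-+2L_+,
$$

$$
a_1=4L_-+8L_++\frac{4\epsilon L_+}{\kappa^2}\big[\epsilon-(\omega-\epsilon)I\big],\qquad a_0=\frac{8L_+}{\kappa^2}\big(\kappa^2+\epsilon^2-\epsilon\omega I\big).
$$

The quadratic factor is stable for all $I>0$. The coefficient $a_0$ changes sign exactly at $P_c$, where

$$
a_1=4L_-+4L_++\frac{4\epsilon L_+(\kappa^2+\epsilon^2)}{\omega\kappa^2}>0 .
$$

The Hurwitz combination $a_2a_1-a_3a_0$ is affine in $I$. It is positive at $I=0$, where $4a_1>a_0$, and at $P_c$, where $a_0=0$. It is therefore positive in between.

Thus the symmetric wave is stable throughout $P_H<P<P_c$ and unstable for $P>P_c$. At $P_c$ one simple eigenvalue crosses zero, and the other four have negative real part. Since $\beta>0$, the pitchfork is supercritical. Inside the wedge near the cusp, the two outer solutions of Eq. (16) are stable and the middle one is unstable. This proves bistability and hysteresis for all $\epsilon,\omega,\kappa>0$.

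**Zero eigenvalues elsewhere.** A null vector of $J$ solves the linearization of Eq. (6) at fixed $P$. For $d\ne0$, Eq. (7) determines $\delta\rho$ from $\delta y$. Simplicity of the eigenvalue $y+i$ then fixes the change in the direction of $A$, and the condition on $j_1+j_2$ fixes the change in its norm. What remains is the linearization of Eq. (11), which is equivalent to $P'(y)\,\delta y=0$. Hence $\det J$ vanishes only on the spinodals and at the cusp.

For each sign of $c$, the waves with $P_-'<0$ form a connected family. They have the smallest $y$ of the three waves, because $P_+<P_-$. As $c\to0$ they therefore continue the unstable symmetric wave, for which $\det J>0$. A real $5\times5$ matrix with positive determinant has a positive eigenvalue, so this family is unstable throughout the wedge. The other two waves can lose stability inside the wedge only through a complex pair of eigenvalues.

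**The parity-broken waves far from the cusp.** At $\phi=\pi/4$ we can decide whether this happens when the cavity is fast. Set $\kappa=1$ and $D_0=1+\omega^2$, and let $\epsilon\to0$ at fixed $\xi=\epsilon y>0$. In this limit

$$
E=D_0+2\xi,\qquad W=\omega^2+(1+\xi)^2,\qquad P/P_c=(1+\xi)E/D_0 .
$$

Appendix B shows that, for sufficiently small $\epsilon$, the pair is stable if

$$
\Delta=\omega^2\xi^3\Big(1+\frac{E^2}{D_0^2}\Big)+W\Big[D_0-\omega^2\xi+\frac{2\xi^2(1-\omega^2)}{D_0}\Big]
\tag{18}
$$

is positive. It has an oscillatory instability if $\Delta$ is negative.

For $\omega\le1$ we have $1+E^2/D_0^2\ge W$, and so

$$
\Delta\ge W\big[1+\omega^2(\xi^3-\xi+1)\big]>0 .
$$

In a sufficiently fast cavity with $\omega\le\kappa$, both parity-broken cycles are therefore stable at any fixed ratio $g/g_c>1$. This includes the ratio $\omega=\kappa$ used in Ref. [6].

Some restriction on $\omega$ is necessary. At fixed $\xi$ we have $\Delta/\omega^4\to1-\xi$ as $\omega\to\infty$, so in that limit the pair is unstable for $g>\sqrt2\,g_c$.

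### 3.4 Exceptional points and consequences of parity symmetry

Let $\Phi_t$ be the flow of the spin-cavity or Redfield equations, and let $Y(t)$ be a cycle of period $T$. Its monodromy matrix $M=D\Phi_T$ always has the phase mode $\dot Y$ with multiplier $1$. We call a bifurcation *exceptional* if this multiplier belongs to a nontrivial Jordan block.

**The spinodals are exceptional.** Differentiate $\Phi_T(Y)=Y$ along the branch at a fold, where the derivative of $P$ vanishes:

$$
(M-1)\,\partial_yY=-(\partial_yT)\,\dot Y .
$$

Since $2\pi/T=\epsilon-\Gamma y+O(\Gamma^2)$ with a smooth remainder, $\partial_yT\neq0$ at small $\Gamma$. Thus $\partial_yY$ is a generalized eigenvector.

**The cusp is not exceptional.** This part requires neither small $g$ nor small $\Gamma$. Suppose that, at $\phi=\pi/4$:

1. the cycle satisfies $RY(t)=Y(t+T/4)$;
2. its multiplier $1$ has algebraic multiplicity two;
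3. cycles that lack this symmetry, with periods tending to $T$, branch from it as $g$ is varied.

We show that $M$ then has two independent eigenvectors with multiplier $1$.

Following the method of Ref. [13], write $M=K^4$ with $K=R^{-1}D\Phi_{T/4}$. On the two-dimensional critical subspace, the eigenvalues of $K$ are fourth roots of unity. One equals $1$, because $K\dot Y=\dot Y$. Since $K$ is real, the other is $+1$ or $-1$.

Suppose it were $+1$. Let $\mathcal K$ be the corresponding quarter-period Poincaré map. Its derivative $L$ would have no eigenvalue $-1$ or $\pm i$, so $1+L+L^2+L^3$ would be invertible. A nearby fixed point $p$ of $\mathcal K^4$ satisfies

$$
0=\mathcal K^4(p)-p=(1+L_1+L_2L_1+L_3L_2L_1)\,(\mathcal K(p)-p).
$$

Here $L_i$ is the average of $D\mathcal K$ on the segment joining $\mathcal K^{i-1}(p)$ and $\mathcal K^i(p)$, and so is close to $L$. It follows that $\mathcal K(p)=p$. Every nearby cycle would then be symmetric, contradicting assumption 3.

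The second eigenvalue is therefore $-1$. Hence $K$ is diagonalizable on the critical subspace, and $M$ is the identity there.

The weak-coupling cusp satisfies assumptions 1 and 2 by Secs. 3.2.3 and 3.3. Its soft mode has $\delta\rho_1=-\delta\rho_2$ as $\Gamma\to0$, which gives the eigenvalue $-1$ directly. A double Floquet multiplier at this transition is thus not evidence of a Jordan block.

**One-sided alignment.** The Floquet vectors do align as the cusp is approached from the parity-broken side. Let $U$ denote the five reduced variables of Eq. (5). Along the broken branch, the vector

$$
\partial_dU-(\partial_dP)\,\partial_PU_{\rm sym}
$$

is mapped by $J$ to $O(d^2)$. It therefore approximates the soft eigenvector to that order, and the soft eigenvalue is $O(d^2)$.

Because $y$ is independent of $P$ on the symmetric wave, this vector shifts $y$ by $\partial_dy+O(d^2)$, where $\partial_dy\simeq\omega d/(4\kappa W)$. The phase component of the Floquet vector is this shift divided by the eigenvalue, and it diverges as $d\to0$.

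This is the discontinuous behavior found in a normal form in Ref. [14], where it is included among "generalized" exceptional points. The identification made in Ref. [6] holds in this one-sided sense.

## 4 Conclusion

We have found all limit cycles near the spin frequency of the two-species nonreciprocal Dicke model in the regime $g^2\sim\Gamma\to0$. Equation (11) determines their frequencies and magnetizations. Three cycles exist in a single wedge, whose tip is given by Eq. (1). The Redfield equations capture this wedge, while adiabatic elimination misses it. The two sides of the wedge are lines of exceptional points, and symmetry removes the Jordan block where they meet.

The classification does not cover quasiperiodic or chaotic attractors, or couplings that remain finite as $\Gamma\to0$. The criterion for oscillatory instabilities has been obtained only at $\phi=\pi/4$ in a fast cavity. The explicit cycles also provide a starting point for computing phase diffusion and switching rates at finite $N$.

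## Appendix A: From waves to limit cycles

**Persistence.** Put $\tilde b=b-b_0(s)$. At fixed $P$, Eqs. (2) and (3) take the form

$$
\dot s=i\epsilon s+O(\Gamma),\qquad\dot z=O(\Gamma),\qquad\dot{\tilde b}=-(\kappa+i\omega)\tilde b+O(\Gamma).
$$

Consider the section $\operatorname{Im}s_1=0$, $\operatorname{Re}s_1>0$. Its five spin coordinates $U$ are also coordinates for Eq. (5) modulo the phase. Write that reduced system as $\partial_\sigma U=f(U)$.

On compact subsets of the section, the return map is smooth in all variables and parameters, including at $\Gamma=0$. Integrating over one turn gives

$$
U\mapsto U+\frac{2\pi\Gamma}{\epsilon}\big[f(U)+O(|\tilde b|+\Gamma)\big],\qquad
\tilde b\mapsto e^{-2\pi(\kappa+i\omega)/\epsilon}\,\tilde b+O(\Gamma).
$$

The second fixed-point equation has a unique smooth solution $\tilde b=O(\Gamma)$. After division by $\Gamma$, the first becomes

$$
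f(U)+\Gamma f_1(U,\Gamma,P,\phi)=0
$$

with $f_1$ smooth. The implicit function theorem continues the nondegenerate zeros, folds and cusps of $f$. Integrating the equation for $\arg s_1$ gives the frequency $\epsilon-\Gamma y+O(\Gamma^2)$, with a smooth remainder.

The nondegeneracy can be read from Eq. (11), because the eliminations leading to that equation have full rank. Section 3.3 shows this for $d\ne0$. At the cusp, the same argument applies with $d$ as the parameter, since $v_H$ is a simple root of $Q$.

The derivative of the return map has two spectrally separated blocks, coupled at order $\Gamma$. Two multipliers stay close to $e^{-2\pi(\kappa\pm i\omega)/\epsilon}$. The other five are $1+2\pi\Gamma\lambda_i/\epsilon+o(\Gamma)$, where the $\lambda_i$ are the eigenvalues of $J$. This transfers stability from the wave to the cycle.

**Completeness.** Take nonstationary periodic orbits in the Bloch balls, with $\Gamma\to0$ and periods $T\to2\pi/\epsilon$. The cavity is a damped linear filter, so $\tilde b=O(\Gamma\max|s|)$ on these orbits. Integrating Eq. (2) over one period gives

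$$
\frac{e^{-i\epsilon T}-1}{\Gamma T}\,A=-(1+i\rho G)A+o(|A|),\qquad P-\rho_m-j_m=o(1).
$$

The prefactor on the left is therefore bounded. Along a subsequence it converges to an imaginary number $-iy$, while $A$, $A/|A|$ and $\rho$ also converge.

If $A\to0$, then $\rho_m\to P$ and $y+i$ is an eigenvalue of $PG$, which forces $P=P_H$. Otherwise the limit is a wave. For $P\ne P_H,P_F$, local uniqueness then shows that the orbits are eventually those constructed above.

For the spin-only equations, the proof is the same with $\tilde b$ omitted.

## Appendix B: Linearization on the parity-symmetric line

**The characteristic polynomial.** At $c=0$ we have $A_1=\omega H_1-kH_2$ and $A_2=kH_1+\omega H_2$. Use the variables $\ell=\log(H_2/H_1)$, $x=\log|H_1H_2|$ and $\rho_m$, and let $\vartheta=\operatorname{Im}\ell$. Equation (5) gives

$$
\partial_\sigma\ell=-\frac iD\big[\omega d-k(\rho_1e^{-\ell}+\rho_2e^{\ell})\big],\qquad
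\partial_\sigma x=-2+\operatorname{Im}\frac{\omega\Sigma+k(\rho_2e^{\ell}-\rho_1e^{-\ell})}{D},
$$

with $j_1=e^x\operatorname{Im}(ke^{i\vartheta})$ and $j_2=e^x\operatorname{Im}(\bar ke^{i\vartheta})$. On a wave,

$$
ke^{\ell}=\omega-\frac{\rho_1}{y+i},\qquad-ke^{-\ell}=\omega-\frac{\rho_2}{y+i}.
$$

Consider perturbations proportional to $e^{\lambda\sigma}$. It suffices to take $\lambda$ real in order to identify the polynomial. Define

$$
u=\lambda+2,\quad\eta_m=\frac{\delta\rho_m}{\rho_m},\quad\eta=\eta_1-\eta_2,\quad I_m=\frac P{\rho_m}-1,\quad\Lambda=\frac{E(1+iy)}D .
$$

Using Eqs. (7) and (10), the linearized equations are

$$
(\lambda+1-iy+\Lambda)\,\delta\ell=\Lambda\eta,\qquad
\lambda\,\delta x=\eta_1+\eta_2+\omega d\operatorname{Im}\frac{\delta\ell-\eta}{D},
$$

$$
u\eta_1=-2I_1(\delta x+\alpha_1\delta\vartheta),\qquad u\eta_2=-2I_2(\delta x-\alpha_2\delta\vartheta).
$$

The first equation yields $\delta\vartheta=\mathcal T\eta/q$ and $\operatorname{Im}[(\delta\ell-\eta)/D]=\mathcal V\eta/q$. With $B=2\kappa\epsilon Z$, the polynomials appearing here are

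$$
q=u\,(|D|^2\lambda+2E^2)+B^2,\qquad \mathcal T=E\big[(yE-B)u+B\big],\qquad \mathcal V=2\kappa\epsilon\lambda u+B+yEu .
$$

Put $I_\pm=I_1\pm I_2$ and $F_\pm=I_1\alpha_1\pm I_2\alpha_2$. Eliminating $\eta_1+\eta_2$ leaves a $2\times2$ system for $(\delta x,\eta)$. Its determinant, multiplied by $q$, is $\chi=|D|^2\det(\lambda-J)$:

$$
\begin{aligned}
\chi&=(\lambda u+2I_+)(uq+2F_+\mathcal T)-2I_-(2F_-\mathcal T-u\omega d\,\mathcal V)\\
&=\lambda u^2q+2u\big[I_+q+\lambda F_+\mathcal T+\omega dI_-\mathcal V\big]+8I_1I_2(\alpha_1+\alpha_2)\mathcal T .
\end{aligned}
\tag{B1}
$$

**The symmetric wave.** Here $I_m=I$, $\alpha_m=-\epsilon/\kappa$, $E=\kappa^2Z=L_+$ and $|D|^2=L_+L_-$. The first line of Eq. (B1), divided by $L_+$, is Eq. (17).

**The parity-broken waves in a fast cavity.** Set $\kappa=1$ and let $y=\xi/\epsilon\to\infty$. With $n=W/(\omega^2\xi)$, Eqs. (7), (8) and (12) give, to leading order,

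$$
I_+\simeq2n,\quad I_1I_2\simeq\frac n\xi,\quad\omega dI_-\simeq4(1+\xi)ny,\quad EF_+\simeq2ny,\quad E(\alpha_1+\alpha_2)\simeq-2\xi y,
$$

$$
q\simeq4\xi^2y^2,\qquad\mathcal T\simeq Ey\,(D_0u+2\xi),\qquad\mathcal V\simeq y\,(Eu+2\xi).
$$

Substitution into Eq. (B1) gives

$$
\chi=\lambda u^3(|D|^2\lambda+2E^2)+4y^2\big[C(\lambda)+o(1)\big],\qquad C=\xi^2\lambda u^2+n\,r(\lambda).
$$

The remainder is a polynomial of degree at most three, and

$$
r=D_0\lambda^3+\big[6D_0+2\xi(3+D_0)+4\xi^2\big]\lambda^2+\big[8D_0+8\xi(3+D_0)+24\xi^2\big]\lambda+8\xi(2+D_0+4\xi).
$$

Three roots of $\chi$ converge to the roots of $C=\sum_iC_i\lambda^i$. All the $C_i$ are positive, with $C_2\ge4C_3$ and $C_1\ge\frac34C_0$. Hence $C_1C_2>C_0C_3$, and these three roots are stable.

The sum of all five roots tends to $-6-2E^2/D_0^2$. The remaining two roots thus have a bounded sum, while their product tends to $+\infty$. They form a complex pair whose real part tends to

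$$
-\frac12\Big(6+\frac{2E^2}{D_0^2}-\frac{C_2}{C_3}\Big)=-\frac{\Delta}{\omega^2\xi\,C_3}.
$$

This proves the criterion of Eq. (18).
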